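\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\rows}{rows}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\U}{\mathrm U}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\fS}{\mathfrak S}

\title{Surface sums in two-dimensional lattice Yang--Mills:\\ Exact support, signs, and finite $N$}
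\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Borga, Cao and Shogren-Knaak proved that the large-$N$ surface sum of a loop in $\ZZ^2$ is supported on a finite canonical collection of plaquette assignments. We replace this collection by a smaller one, defined by a local condition. We prove that the cancellations already occur at finite $N$, up to the optimal threshold of $N+1$ plaquettes per square, and that the resulting finite sum gives every Wilson loop expectation with exponentially small error when $|\beta|<1/2$. For loops that use no edge twice we remove all remaining cancellations: each coefficient is an explicit sign times a positive count of branched surfaces. This determines exactly which assignments contribute, both at $N=\infty$ and at finite $N$. For arbitrary loops, no criterion of this kind exists unless the polynomial hierarchy collapses.
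\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview and informal statement of the main results}

Wilson loop expectations of lattice Yang--Mills theory can be written as signed sums over surfaces built from plaquettes \cite{CPS}. At large $N$ and small inverse temperature $\beta$ only planar surfaces remain \cite{BCS24}. Grouping them by the plaquette assignment $K$, which records how often each plaquette is used, gives
\[
\phi(\ell)=\sum_K c(\ell,K)\,\beta^{\area(K)} .
\]
The main theorem of Borga, Cao and Shogren-Knaak \cite[Theorem 1.13]{BCS25} states that in dimension two $c(\ell,K)=0$ outside an explicit finite set $\cK_\ell$, the canonical collection.

That theorem leaves two questions open. The first is which elements of $\cK_\ell$ really contribute; the examples in \cite[Table 1]{BCS25} show that some do not. The second, posed in \cite[Section 1.6, Question 5]{BCS25}, is whether the cancellations are present at finite $N$. Our first result concerns all loops and answers the second question. The precise versions are Theorems~\ref{thm:adm} and~\ref{thm:exp}.

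\begin{thm}[\textsc{informal}]
Unless the number of plaquettes of $K$ changes across each edge by at most the number of times the loop uses that edge, the contribution of $K$ vanishes. This holds at $N=\infty$, and at finite $N$ as long as $K$ has at most $N+1$ plaquettes on each square. For $|\beta|<1/2$, the finitely many remaining terms give the finite-$N$ expectation up to an error $e^{-cN}$.
\end{thm}

Our second result is the central one. It answers the first question for every loop that uses no edge twice, with any number of self-crossings. See Theorems~\ref{thm:support} and~\ref{thm:formula}.

\begin{thm}[\textsc{informal}]
If $\ell$ uses no edge twice, then $c(\ell,K)$ has a cancellation-free formula with an explicit sign. It is non-zero exactly when $K$ cuts $\ell$, along non-interlaced crossings, into curves that bound branched disks of a specified kind.
\end{thm}

One would like the same for all loops. Our last result, Theorem~\ref{thm:hard}, shows that this is too much to ask.

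\begin{thm}[\textsc{informal}]
Unless the polynomial hierarchy collapses, no efficiently checkable certificate, such as a surface, characterizes when $c(\ell,K)\ne0$ for general loops.
\end{thm}

We now discuss earlier work. Polynomiality of $\phi(\ell)$ in $\beta$ is due to Basu and Ganguly \cite{BG}. The description of two-dimensional Yang--Mills theory by branched covers of two orientations, joined by twists at the crossings of the loop, comes from Gross and Taylor \cite{GT}; see also Ramgoolam \cite{Ram} and, for lattice strings without folds, Kostov \cite{Kos}. Our surfaces are of this kind. L\'evy \cite{Lev} recently expressed Wilson loop expectations of generic loops as sums over highest weights, and the factor that we attach to a twist corresponds to the cosine in his formula. Weingarten calculus with traceless tensors was developed by Magee \cite{Mag}, Dahlqvist \cite{Dah} and Lemoine \cite{Lem}. To our knowledge, these works determine neither the sign nor the support of the coefficients studied here. The threshold $1/2$, and the absence of power corrections in the one-plaquette model below it, are classical \cite{GW,Gol,Joh}.

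Section~\ref{sec:adm} proves the results for arbitrary loops. Section~\ref{sec:simple} treats loops without repeated edges, and Section~\ref{sec:hard} proves the hardness result.

\subsection{Two-dimensional lattice Yang--Mills theory and its surface sums}

A \textbf{loop} is a closed path of oriented edges of $\ZZ^2$, and a \textbf{string} $s$ is a finite multiset of loops. Let $n_e(s)$ be the number of occurrences of the oriented edge $e$ in $s$. We write $L(e)$ and $R(e)$ for the unit squares to the left and to the right of $e$, and $\Delta_eh=h(L(e))-h(R(e))$. A square $f$ carries two \textbf{plaquettes}: its counterclockwise boundary $\partial f$, and $\partial f^{-1}$.

Let $\Lambda\subset\ZZ^2$ be a finite subgraph. Attach independent Haar matrices $Q_e=Q_{e^{-1}}^{-1}\in\U(N)$ to its edges, and let $Q_\ell$ be their product along $\ell$. With $\tr=\frac1N\Tr$ and one coupling $\beta_p$ per plaquette, set
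\begin{equation}\label{eq:phi}
\phi_N(s)=\frac1Z\int\prod_{\ell\in s}\tr Q_\ell\ \prod_{p\subset\Lambda}e^{N\beta_p\Tr Q_p}\,dQ ,
\end{equation}
where $Z$ is the same integral for the empty string. Lattice Yang--Mills theory is the case $\beta_p\equiv\beta$, for which we write $\phi_{N,\beta}(s)$. We always assume that $\Lambda$ contains a rectangle containing $s$. The squares outside the rectangle can be integrated out one at a time, starting from an extremal one, so $\phi_N(s)$ does not depend on $\Lambda$. For the same reason $Z$ is a product of one-square integrals.

A \textbf{plaquette assignment} is a finitely supported function $K$ from plaquettes to $\ZZ_{\ge0}$. We put
\[
K^+(f)=K(\partial f^{-1}),\quad K^-(f)=K(\partial f),\quad |K|=K^++K^-,\quad \|K\|=\max_f|K|(f),
\]
and $\area(K)=\sum_f|K|(f)$. The finite-$N$ coefficients are defined by the Taylor expansion
\[
\phi_N(s)=\sum_Kc_N(s,K)\prod_p\beta_p^{K(p)} .
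\]

We use only two properties of the planar coefficients $c(\ell,K)$. The first is $c(\emptyset,K)=\mathbf 1_{K=0}$. The second is the master loop equation \cite[Theorem 3.6]{BCS24}: for $\ell=e\pi$,
\begin{equation}\label{eq:mle}
\begin{split}
c(\ell,K)={}&\sum_{\pi=\pi_1e^{-1}\pi_2}c(\{\pi_1,\pi_2\},K)-\sum_{\pi=\pi_1e\pi_2}c(\{e\pi_1,e\pi_2\},K)\\
&+\sum_{p=e^{-1}\pi'}c(\pi'\pi,K\setminus p)-\sum_{p=e\pi'}c(e\pi'e\pi,K\setminus p).
\end{split}
\end{equation}
Here $p$ ranges over plaquettes with $K(p)\ge1$, the assignment $K\setminus p$ has one copy of $p$ fewer, and
\[
c(\{\ell_1,\dots,\ell_n\},K):=\sum_{K_1+\dots+K_n=K}\ \prod_ic(\ell_i,K_i).
\]
Proposition~\ref{prop:limit} shows that $c_N\to c$.

\subsection{Main results}

\subsubsection{Main result 1: Admissible assignments, at every $N$}

The pair $(s,K)$ is \textbf{balanced} if $\Delta_e(K^+-K^-)=n_e(s)-n_{e^{-1}}(s)$ for all $e$, that is, if $K^+-K^-$ is the winding number of $s$. Let $d_\ell(f)$ be the least number of edges of $\ell$, counted with multiplicity, crossed by a path of adjacent squares from $f$ to infinity. For a loop without backtracks, $\cK_\ell$ consists of the balanced $K$ such that $|K|$ is constant on each region of $\ell$ and $|K|\le d_\ell$.

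\begin{defn}
An assignment $K$ is \textbf{admissible} for $s$ if $(s,K)$ is balanced and
\[
\bigl|\Delta_e|K|\bigr|\le n_e(s)+n_{e^{-1}}(s)\qquad\text{for every edge }e .
\]
We denote the set of admissible assignments by $\cA_s$.
\end{defn}

Summing this inequality along paths shows that $\cA_s$ is finite, and that $\cA_\ell\subseteq\cK_\ell$ when $\ell$ has no backtracks. Erasing backtracks does not affect the coefficients. The inclusion can be strict; see Remark~\ref{rem:example}.

\begin{thm}\label{thm:adm}
Let $s$ be any string and $K\notin\cA_s$. Then $c(s,K)=0$, and $c_N(s,K)=0$ whenever $\|K\|\le N+1$. For every $N\ge1$, the last statement fails with $N+2$ in place of $N+1$.
\end{thm}

\begin{thm}\label{thm:exp}
Let $s$ be any string and $0<|\beta|<1/2$. Then
\[
\limsup_{N\to\infty}\frac1N\log\Big|\phi_{N,\beta}(s)-\sum_{K\in\cA_s}c_N(s,K)\beta^{\area(K)}\Big|\le-\mathcal I(\beta),
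\]
where $\mathcal I(\beta)=2\operatorname{arccosh}\frac1{2|\beta|}-2\sqrt{1-4\beta^2}>0$.
\end{thm}

The range of $\beta$ is optimal up to its endpoints. For a single plaquette the sum equals $\beta$, whereas $\phi_{N,\beta}\to1-\frac1{4\beta}$ when $\beta>1/2$ \cite{GW,Joh}.

\subsubsection{Main result 2: The exact support for loops without repeated edges}

Call a non-null loop \textbf{edge-simple} if it uses no unoriented edge twice. At a vertex visited twice, either both strands go straight (a \textbf{crossing}) or both turn (a \textbf{touching}). The four squares at a crossing are its \textbf{front} (between the two outgoing edges), \textbf{left}, \textbf{back} and \textbf{right} quadrants, in counterclockwise order.

Let $\ell$ be edge-simple and $K\in\cA_\ell$. On each edge $e$ of $\ell$, the pair $(\Delta_eK^+,\Delta_eK^-)$ equals $(1,0)$ or $(0,-1)$. We colour $e$ by $+$ in the first case and by $-$ in the second. Across edges not used by $\ell$, neither $K^+$ nor $K^-$ changes. Following $K^+$ around a vertex shows that as many $+$ edges enter as leave. So $\ell$ can change colour only at a vertex visited twice, and then the two strands change in opposite senses. We call such a vertex a \textbf{twist}.

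We say that $K$ is \textbf{regular} if it is admissible and all its twists are crossings. Let $\cT$ be the set of twists of a regular $K$. At a twist, the two edges of the left quadrant have one colour and those of the right quadrant have the other. The twist is \textbf{convex} if the left ones are $+$, and \textbf{concave} otherwise. Set
\[
\varepsilon(\ell,K)=(-1)^{\#\{\text{crossings of $\ell$ that are not convex twists}\}} .
\]
Twists $v,w$ are \textbf{interlaced} if $\ell$ visits them in the cyclic order $v,w,v,w$.

At each twist, reconnect $\ell$ by joining each incoming edge to the outgoing edge of the same colour. Reverse the resulting $-$ loops. Finally, round the corners at twists and touchings so that the two strands there become disjoint. We call the coloured curves so obtained the \textbf{pieces} of $(\ell,K)$. The $\pm$ pieces have total winding number $K^\pm$.

\begin{defn}
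Let $\Gamma$ be a family of pieces of one colour.
\begin{enumerate}[(i)]
\item A \textbf{branched surface} bounded by $\Gamma$ is a compact oriented surface with a map to $\RR^2$ that parametrizes $\Gamma$ on the oriented boundary. The map must be an orientation-preserving local embedding, except at finitely many interior \textbf{branch points} where it is equivalent to $z\mapsto z^r$ with $r\geq2$. Their images, the \textbf{branch values}, must lie off $\Gamma$.
\item A \textbf{trap} of $\Gamma$ is a square that forms by itself a component of $\RR^2\setminus\Gamma$, whose sides are all traversed counterclockwise, and none of whose corners is a twist.
\end{enumerate}
\end{defn}

\begin{thm}\label{thm:support}
Let $\ell$ be edge-simple and $N\ge\|K\|$. If $K$ is not regular, then $c(\ell,K)=c_N(\ell,K)=0$. If $K$ is regular, then $\varepsilon(\ell,K)\,c(\ell,K)\ge0$ and $\varepsilon(\ell,K)\,c_N(\ell,K)\ge0$, and the following hold.
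\begin{enumerate}[(a)]
\item $c(\ell,K)\ne0$ if and only if no two twists are interlaced and every piece $\gamma$ bounds a branched disk with no branch value in a trap of $\gamma$.
\item $c_N(\ell,K)=0$ if and only if, for one of the colours $\pm$, the family of all $\pm$ pieces has a trap $f$ such that either exactly one corner of $f$ is a crossing, or exactly three are and $K^\pm(f)=2$.
\end{enumerate}
\end{thm}

If $\ell$ does not contain all four sides of any square, for instance after dilation by $2$, there are no traps. Condition (a) is then purely topological: the pieces must be interior boundaries in the sense of Titus \cite{Tit}. If moreover $\ell$ has no touchings, (b) shows that every admissible $K$ contributes at finite $N$. Thus $\cA_\ell$ is the exact support for these loops.

\begin{remark}\label{rem:example}
Give a counterclockwise simple loop an inward curl $T_1$, give $T_1$ an outward curl $T_2$, and give $T_2$ an inward curl $U$. The canonical collection has four elements, indexed by $(|K|(T_2),|K|(U))\in\{0,2\}\times\{1,3\}$. The element $(0,3)$ is not admissible. For $(2,1)$ the boundary of $U$ is a clockwise piece, so $c=0$, although $c_N\ne0$. For $(2,3)$ the coefficient vanishes when $U$ is a single square, which is then a trap. This explains the eleventh formula of \cite[Table 1]{BCS25}.
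\end{remark}

\subsubsection{Main result 3: An obstruction for general loops}

For edge-simple loops, Theorem~\ref{thm:formula} shows that non-vanishing has a certificate of polynomial size. Write $\#\Phi$ for the number of satisfying assignments of a Boolean formula $\Phi$.

\begin{thm}\label{thm:hard}
From two 3-CNF formulas $\Phi_1,\Phi_2$ one can construct in polynomial time a loop $\ell$ and an assignment $K$ such that $|c(\ell,K)|=|\#\Phi_1-\#\Phi_2|$. Hence deciding whether $c(\ell,K)=0$ is $\mathsf{C_=P}$-hard. If the problem ``$c(\ell,K)\ne0$'' lies in $\mathsf{NP}$, then the polynomial hierarchy collapses to its second level.
\end{thm}

\subsection{Proof techniques}

We do not use the peeling process of \cite{BCS25}. We work at finite $N$, where the part of the normalized plaquette weight selected by $K$ is the character of a space of traceless tensors. Theorem~\ref{thm:adm} then follows by integrating over one edge.

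For Theorem~\ref{thm:support}, we first undo the twists using the Makeenko--Migdal identity. Integration then produces a group algebra element $\Omega^{-1}$ at each edge and an element $\Omega$ at each vertex. The factors $\Omega$ are what prevents the sum from having a constant sign. The key observation is that each of them cancels exactly against one outgoing edge. All remaining weights have sign given by the parity of the total branching, and this parity is fixed by the topology of the loop.

\section{Contributions from non-admissible assignments vanish}\label{sec:adm}

\subsection{Character expansion at fixed plaquette assignment}

Let $V=\CC^N$. The irreducible representations $V_\alpha$ of $\U(N)$ are indexed by pairs of partitions $\alpha=[\lambda,\mu]$ with $\rows(\lambda)+\rows(\mu)\le N$. The highest weight is $(\lambda_1,\lambda_2,\dots,-\mu_2,-\mu_1)$, and $\chi_\alpha$ denotes the character. By Pieri's rule, $V_\alpha\otimes V$ contains once each $V_{\alpha'}$ obtained by adding a box to $\lambda$ or removing a box from $\mu$. For $V^*$ the roles of $\lambda$ and $\mu$ are exchanged. Let $\dim\lambda$ be the number of standard tableaux of shape $\lambda$, and put
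\[
q_\alpha=\frac{\dim\lambda\,\dim\mu}{|\lambda|!\,|\mu|!}.
\]
A \textbf{labelling} $\alpha$ attaches a representation $\alpha_f=[\lambda_f,\mu_f]$ to each square, trivial for all but finitely many. We write $\alpha\vdash K$ if $|\lambda_f|=K^+(f)$ and $|\mu_f|=K^-(f)$ for all $f$. Set
\[
I(s,\alpha)=\int\prod_{\ell\in s}\Tr Q_\ell\ \prod_f\chi_{\alpha_f}(Q_{\partial f}^{-1})\,dQ .
\]

\begin{lem}\label{lem:edge}
If $I(s,\alpha)\ne0$, then for every edge $e$,
\begin{equation}\label{eq:compatible}
V_{\alpha_{L(e)}}\subseteq V_{\alpha_{R(e)}}\otimes V^{\otimes n_e(s)}\otimes(V^*)^{\otimes n_{e^{-1}}(s)} .
\end{equation}
In particular, if $\alpha\vdash K$ then $K\in\cA_s$.
\end{lem}

\begin{proof}
As a function of $Q_e$, the integrand is a linear combination of products of a matrix coefficient of $V_{\alpha_{L(e)}}^*$ with a matrix coefficient of the right-hand side of \eqref{eq:compatible}. Schur orthogonality gives the inclusion. Each factor $V$ changes $|\lambda|-|\mu|$ by $1$, each factor $V^*$ changes it by $-1$, and every factor changes $|\lambda|+|\mu|$ by $\pm1$. This is admissibility.
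\end{proof}

\begin{lem}\label{lem:hermite}
If $a+b\le N+1$ and $U\in\U(N)$, then
\[
[x^ay^b]\exp\big(x\Tr U+y\Tr U^{-1}-xy\big)=\sum_{\alpha=[\lambda,\mu]:\ |\lambda|=a,\ |\mu|=b}q_\alpha\chi_\alpha(U).
\]
\end{lem}

\begin{proof}
Let $H_{a,b}$ be $a!\,b!$ times the left-hand side. Differentiation in $x$ gives
\[
H_{a+1,b}=(\Tr U)H_{a,b}-bH_{a,b-1}.
\]
If $a+b\le N$, every pair of partitions of sizes $(a,b)$ has at most $N$ rows. Also, $\dim\lambda'$ is the sum of $\dim\lambda$ over all ways of removing a box from $\lambda'$. For $|\mu'|=b-1$, the sum of $\dim\mu$ over all ways of adding a box to $\mu'$ is $b\dim\mu'$. By Pieri's rule, $a!\,b!$ times the right-hand side therefore satisfies the same recursion for $a+b\le N$. The recursion in $b$ is symmetric, and both sides equal $1$ at $a=b=0$.
\end{proof}

We have $\int|\Tr U|^{2j}dU=\sum_{\nu\vdash j,\ \rows(\nu)\le N}(\dim\nu)^2$, which equals $j!$ for $j\le N$. Hence
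\begin{equation}\label{eq:Z}
\int e^{x\Tr U+y\Tr U^{-1}}dU\equiv e^{xy}\pmod{(xy)^{N+1}} .
\end{equation}
In \eqref{eq:phi}, divide the weight of each square by its integral. If $\|K\|\le N+1$, then $\min(K^+,K^-)\le N$ everywhere, so \eqref{eq:Z} and Lemma~\ref{lem:hermite} give
\begin{equation}\label{eq:cN}
c_N(s,K)=N^{\area(K)-\#s}\sum_{\alpha\vdash K}I(s,\alpha)\prod_fq_{\alpha_f}.
\end{equation}

\begin{prop}\label{prop:limit}
For all $s$ and $K$, we have $c_N(s,K)\to c(s,K)$ as $N\to\infty$.
\end{prop}

\begin{proof}
Let $X$ range over an orthonormal basis of $\mathfrak u(N)$ for $-\Tr(XY)$, so that
\begin{equation}\label{eq:magic}
\textstyle\sum_XX_{ij}X_{kl}=-\delta_{il}\delta_{jk}.
\end{equation}
Let $\ell=e\pi$ be a loop of $s$. In \eqref{eq:phi}, replace $\tr Q_\ell$ by $\tr(XQ_\ell)$ and differentiate the integrand along $Q_e\mapsto e^{tX}Q_e$. The result has integral zero. Sum over $X$ and extract the coefficient of $K$. This gives the finite-$N$ master loop equation. It is \eqref{eq:mle} for $c_N$, with the other loops of $s$ as spectators, plus $N^{-2}$ times a signed sum of coefficients $c_N(s',K)$. In these last terms, $s'$ is obtained by merging $\ell$ with another loop at $e$ and is no longer than $s$.

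We discard null loops and induct first on $\area(K)$, then on the total length of $s$. The empty string is trivial. Fix $K$, a length, and a rectangle containing the support of $K$. Choose one marked edge in each string of this length in the rectangle. The vector $u_N$ of their coefficients solves a finite system
\[
(1+A+N^{-2}B)u_N=r_N ,
\]
where $A$ and $B$ do not depend on $N$. The matrix $A$ comes from the second sum in \eqref{eq:mle}. It increases the number of loops, so it is nilpotent. The vector $r_N$ involves only smaller areas or shorter strings, so it converges by induction. Thus $u_N$ converges to the unique solution of the limiting system. By \eqref{eq:mle}, this solution is $c(\cdot,K)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adm}]
The vanishing follows from \eqref{eq:cN}, Lemma~\ref{lem:edge} and Proposition~\ref{prop:limit}.

For sharpness, take $\ell=(\partial f)^N$ and $K$ supported on $f$, with $K^+(f)=N+1$ and $K^-(f)=1$. This $K$ is not admissible, and $\|K\|=N+2$. By \eqref{eq:Z}, $c_N(\ell,K)$ is a positive multiple of
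\[
\int\Tr(U^N)\Big(\Tr U\,\overline{\Tr U}^{\,N+1}-(N+1)\overline{\Tr U}^{\,N}\Big)dU .
\]
For $N=1$ this is $-1$. For $N\ge2$ the second term integrates to zero. The first gives $\sum\chi^\nu(N,1)\dim\nu$, where $\chi^\nu$ is the symmetric group character and $\nu\vdash N+1$ has at most $N$ rows. The unrestricted sum is zero, and only the sign character is omitted. The value is therefore $(-1)^N$.
\end{proof}

\subsection{Exponentially small error below the threshold}

For use in Section~\ref{sec:hard}, we prove Theorem~\ref{thm:exp} for real couplings $\beta_{\partial f}=\beta_{\partial f^{-1}}=\beta_f$ with $|\beta_f|\le|\beta|<1/2$. Here $\beta^{\area(K)}$ is replaced by $\prod_f\beta_f^{|K|(f)}$.

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
For $\alpha=[\lambda,\mu]$ set $F_N(\alpha,t)=\int_{\U(N)}\chi_\alpha(U)e^{t\Tr(U+U^{-1})}dU$, and let $\mathbf 0$ be the trivial representation. Expanding each square in characters gives
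\[
\phi_N(s)=N^{-\#s}\sum_\alpha I(s,\alpha)\prod_f\frac{F_N(\alpha_f,N\beta_f)}{F_N(\mathbf 0,N\beta_f)} .
\]
By Lemma~\ref{lem:edge}, only a finite set of labellings, independent of $N$, contributes. For each of them $|I(s,\alpha)|$ is bounded by a power of $N$. The function $\mathcal I$ is decreasing on $(0,1/2)$. Comparing with \eqref{eq:cN}, it suffices to show that for fixed $\alpha$, fixed $0<\beta<1/2$ and $t=N\beta$,
\begin{equation}\label{eq:one}
\big|e^{-t^2}F_N(\alpha,t)-q_\alpha t^{|\lambda|+|\mu|}\big|\le e^{-N\mathcal I(\beta)+o(N)} .
\end{equation}
Negative couplings follow by $U\mapsto-U$, and zero couplings are trivial.

Koike \cite{Koi} writes $\chi_{[\lambda,\mu]}$ as a finite sum $\sum a_{\kappa\kappa'}s_\kappa\overline{s_{\kappa'}}$ of products of Schur polynomials, with coefficients independent of the rank. We have $s_\kappa e^{t\Tr U}=\sum_\nu\theta_{\nu/\kappa}s_\nu$, where $\theta_{\nu/\kappa}=t^{|\nu/\kappa|}\dim(\nu/\kappa)/|\nu/\kappa|!$. Therefore
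\[
F_M(\alpha,t)=\sum_{\kappa,\kappa'}a_{\kappa\kappa'}\sum_{\rows(\nu)\le M}\theta_{\nu/\kappa}\theta_{\nu/\kappa'} .
\]
Dropping the restriction on $\nu$ gives an entire function of $t$. Each of its Taylor coefficients agrees with that of $F_M$ for large $M$. By Lemma~\ref{lem:hermite}, this function is $e^{t^2}q_\alpha t^{|\lambda|+|\mu|}$.

Since $\theta_{\nu/\kappa}\le(|\nu|/t)^{|\kappa|}\theta_\nu$, the left-hand side of \eqref{eq:one} is at most
\[
C\,\mathbb E\big[(1+|\nu|/t)^C\,\mathbf 1_{\rows(\nu)>N}\big],
\]
where $\nu$ has the Poissonized Plancherel law $e^{-t^2}\theta_\nu^2$ and $C$ depends only on $\alpha$. The size $|\nu|$ is Poisson with mean $t^2$. The variable $\rows(\nu)$ is distributed as the longest increasing chain of a unit Poisson process in $[0,t]^2$. Sepp\"al\"ainen \cite{Sep} proved that for $x\ge2$,
\[
\lim_{t\to\infty}t^{-1}\log\mathbb P(\rows(\nu)\ge xt)=-2x\operatorname{arccosh}(x/2)+2\sqrt{x^2-4}.
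\]
Take $x=1/\beta$, and apply H\"older's inequality with the exponent of the indicator arbitrarily close to $1$. This gives \eqref{eq:one}.
\end{proof}

\section{A cancellation-free formula for edge-simple loops}\label{sec:simple}

Throughout this section $\ell$ is edge-simple and $N\ge\|K\|$.

\subsection{The split graph and the formula}

Suppose that two strands turn at a vertex, enclosing opposite quadrants. To \textbf{split} this vertex is to replace it by two vertices, one on each strand, joined by a new edge. The new edge becomes a common side of the other two quadrants. Splitting does not change $I(s,\alpha)$, since a gauge transformation at one end of the new edge sets its matrix to the identity. The proof of Lemma~\ref{lem:edge} applies in the split graph.

Split all touchings of $\ell$. If $I(\ell,\alpha)\ne0$ and $\alpha\vdash K$, then $K^\pm$ do not change across the new edges. Going around each new vertex shows that $\ell$ keeps its colour there. Together with \eqref{eq:cN} and Proposition~\ref{prop:limit}, this proves Theorem~\ref{thm:support} for non-regular $K$. From now on $K$ is regular.

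Let $G$ be obtained from $\ZZ^2$ by splitting all touchings and, after reconnecting, all twists. Its faces are the squares, and its vertices have degree at least three. The pieces are drawn in $G$, and a vertex visited twice by them is a crossing. Orient the edges of the pieces along the pieces, the other vertical edges upwards, and the rest arbitrarily. Left, right and front now refer to this orientation. Thus $K^\pm(L(e))=K^\pm(R(e))+1$ if $e$ has colour $\pm$, and there are no other changes of $K^\pm$.

To each vertex $v$ of $G$ we assign an outgoing edge $e(v)$:
\begin{itemize}
\item if $v$ is on no piece, the upward edge;
\item if $v$ is visited once, the outgoing edge of the piece;
\item if $v$ is a crossing, the outgoing edge that borders the left quadrant.
\end{itemize}
Put $f(v)=L(e(v))$. Edges not of the form $e(v)$ are called \textbf{free}. The two edges $e_v^+,e_v^-$ by which the pieces leave a twist $v$ are the \textbf{twist edges}; they are not free. For each edge $e$, fix a point $x_e\in L(e)$ close to the midpoint of $e$.

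A \textbf{filling} $\Sigma=\Sigma^+\sqcup\Sigma^-$ consists of a branched surface $\Sigma^\pm$ bounded by all the $\pm$ pieces, for each sign, with all branch values among the points $x_e$. Fillings are taken up to homeomorphism over $\RR^2$. A branched surface is \textbf{reduced} if each of its branch points lies over some $x_e$, where either $e$ is free, or $e$ is a twist edge and the branch point is on the sheet that ends along $e$.

For a reduced filling, let $b_v^\pm+1$ be the local degree of the branch point over $x_{e_v^\pm}$, with $b_v^\pm=0$ if there is none. With $\mathrm{Cat}_n$ the Catalan numbers, set
\begin{equation}\label{eq:w0}
w(\Sigma)=\prod_{\substack{z\text{ branch point}\\\text{over }x_e,\ e\text{ free}}}\mathrm{Cat}_{\deg z-1}\ \prod_{v\in\cT}\binom{b_v^++b_v^-}{b_v^+}.
\end{equation}

\begin{thm}\label{thm:formula}
There are non-negative integers $w_j(\Sigma)$, independent of $N$, such that
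\begin{equation}\label{eq:formula}
c_N(\ell,K)=\varepsilon(\ell,K)\sum_{\Sigma\text{ filling}}\ \sum_{j\ge0}w_j(\Sigma)\,N^{\chi(\Sigma)-\#\cT-1-2j}.
\end{equation}
They vanish unless every branch value is a point $x_e$ with $e$ free or a twist edge. Moreover $w_0(\Sigma)=w(\Sigma)$ if $\Sigma$ is reduced, and $w_0(\Sigma)=0$ otherwise. If two twists are interlaced, then $c(\ell,K)=0$. If not, then
\[
c(\ell,K)=\varepsilon(\ell,K)\sum_\Sigma w(\Sigma),
\]
where $\Sigma$ ranges over the reduced fillings made of one disk for each piece.
\end{thm}

\subsection{Undoing the twists}

Let $\ct(\lambda)$ be the sum of the contents (column minus row) of the boxes of $\lambda$. The Casimir operator $-\sum_XX^2$ acts on $V_{[\lambda,\mu]}$ by
\[
C([\lambda,\mu])=N(|\lambda|+|\mu|)+2\ct(\lambda)+2\ct(\mu).
\]
The next lemma is the Makeenko--Migdal equation at a fixed labelling. Its proof is the integration by parts of \cite{DHK}.

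\begin{lem}\label{lem:MM}
Let $s$ be a string in $\ZZ^2$ that uses no edge twice. Let $s'$ be obtained by reconnecting it at a crossing, respecting orientations. If $f_1,\dots,f_4$ are the front, left, back and right quadrants, then
\[
2I(s',\alpha)=\big(C(\alpha_{f_2})+C(\alpha_{f_4})-C(\alpha_{f_1})-C(\alpha_{f_3})\big)I(s,\alpha).
\]
\end{lem}

\begin{proof}
Let $a_1,\dots,a_4$ be the matrices on the four edges, oriented away from the crossing and numbered so that $Q_{\partial f_i}$ contains $a_{i+1}^{-1}a_i$. The product of traces $W=\prod_{\gamma\in s}\Tr Q_\gamma$ depends on them through $a_3^{-1}a_1$ and $a_4^{-1}a_2$. Let $\Pi$ be the product of characters in $I(s,\alpha)$.

Fix $X$, and let $D_i$ be the derivative along $a_i\mapsto e^{tX}a_i$. Let $\partial_i$ be the derivative that inserts $e^{tX}$ between $a_{i+1}^{-1}$ and $a_i$ in the character of $f_i$ only. On $\Pi$ the $\partial_i$ commute and $D_i=\partial_i-\partial_{i-1}$, with indices modulo $4$. Hence
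\[
\big(2D_1D_2+\partial_1^2-\partial_2^2+\partial_3^2-\partial_4^2\big)\Pi=(D_1+D_3)(\partial_2+\partial_3+\partial_4-\partial_1)\Pi .
\]
Multiply by $W$ and integrate. The right-hand side gives zero, because $(D_1+D_3)W=0$. On the left, move $D_1D_2$ onto $W$ and sum over $X$. By \eqref{eq:magic}, $\sum_XD_1D_2W=-\prod_{\gamma\in s'}\Tr Q_\gamma$. Finally, $\sum_X\partial_i^2\Pi=-C(\alpha_{f_i})\Pi$.
\end{proof}

Call $\alpha\vdash K$ \textbf{compatible} if it satisfies \eqref{eq:compatible} for $\ell$. Across a $+$ edge $e$, the partition $\lambda$ of a compatible labelling changes by one box and $\mu$ is unchanged. Across a $-$ edge the roles are exchanged. Let $\mathsf c_e$ be the content of this box.

At a twist, one can go from the front quadrant to the back quadrant crossing only $+$ edges, or only $-$ edges. So these two quadrants have the same label. The bracket in Lemma~\ref{lem:MM} therefore equals $\pm2(N+\mathsf c_{e_v^+}+\mathsf c_{e_v^-})$, with the plus sign for convex twists. Moreover,
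\begin{equation}\label{eq:small}
|\mathsf c_{e_v^+}|+|\mathsf c_{e_v^-}|\le K^+(R(e_v^+))+K^-(R(e_v^-))\le N-1 .
\end{equation}
Indeed, the middle term is $|K|(f_2)-1$ at a convex twist and $|K|(f_1)-2$ at a concave one.

Let $\hat s$ be the string obtained by reconnecting $\ell$ at all twists, and let $n_-$ be the number of concave twists. Incompatible labellings contribute neither to $\ell$ nor to $\hat s$. So \eqref{eq:cN} becomes
\begin{equation}\label{eq:untwisted}
c_N(\ell,K)=(-1)^{n_-}N^{\area(K)-1}\sum_{\alpha\text{ compatible}}I(\hat s,\alpha)\prod_fq_{\alpha_f}\prod_{v\in\cT}\frac1{N+\mathsf c_{e_v^+}+\mathsf c_{e_v^-}} .
\end{equation}

\subsection{Cancelling vertices against edges}

For a two-coloured set $S=S^+\sqcup S^-$ with $\#S\le N$, let $T_S=V^{\otimes S^+}\otimes(V^*)^{\otimes S^-}$. It carries commuting actions of $\U(N)$, denoted $\rho$, and of the group $\fS(S)$ of colour-preserving permutations. Let $P_S$ be the orthogonal projection onto the traceless tensors, those killed by every contraction of a factor $V$ with a factor $V^*$. By definition,
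\begin{equation}\label{eq:absorb}
P_S(P_{S'}\otimes1)=P_S\qquad\text{for }S'\subseteq S .
\end{equation}
By \cite[Theorem 1.1]{Koi}, the image of $P_S$ is $\bigoplus V_{[\lambda,\mu]}\otimes M_\lambda\otimes M_\mu$. The sum is over $|\lambda|=\#S^+$ and $|\mu|=\#S^-$, and $M_\lambda$ is the Specht module. None of these $V_{[\lambda,\mu]}$ occurs in the kernel of $P_S$, which is spanned by images of smaller tensor spaces.

We view elements of $\CC\fS(S)$ as functions on the group, and define the central element $\Omega_S=\sum_g\Tr(P_Sg^{-1})\,g$. Order $S^+$ and $S^-$. Let the Jucys--Murphy element $J_i$ be the sum of the transpositions of $i$ with the smaller elements of its colour. A symmetric function of the $J_i$ of one colour acts on $M_\lambda$ by its value at the contents of $\lambda$ \cite{Juc}.

\begin{lem}\label{lem:omega}
The element $\Omega_S$ is invertible, and
\begin{equation}\label{eq:omega}
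\Omega_S=\prod_{i\in S}(N+J_i)\prod_{i\in S^+,\,j\in S^-}\big(1-(N+J_i+J_j)^{-2}\big).
\end{equation}
Moreover,
\begin{equation}\label{eq:wg}
\int\rho(U)_{ij}\,\big(P_S\rho(U^{-1})\big)_{kl}\,dU=\sum_{\sigma,\tau\in\fS(S)}\Omega_S^{-1}(\sigma\tau^{-1})\,(\sigma P_S)_{il}\,(P_S\tau^{-1})_{kj}.
\end{equation}
\end{lem}

\begin{proof}
On $M_\lambda\otimes M_\mu$, the element $\Omega_S$ acts by $\dim V_{[\lambda,\mu]}/q_{[\lambda,\mu]}>0$. By the hook-content formula, the first product in \eqref{eq:omega} acts by $\dim V_{[\lambda,\emptyset]}\dim V_{[\emptyset,\mu]}/q_{[\lambda,\mu]}$. Weyl's formula gives
\[
\frac{\dim V_{[\lambda,\mu]}}{\dim V_{[\lambda,\emptyset]}\dim V_{[\emptyset,\mu]}}=\prod_{i\le\rows(\lambda),\,j\le\rows(\mu)}\frac{(N+1-i-j)(N+1-i-j+\lambda_i+\mu_j)}{(N+1-i-j+\lambda_i)(N+1-i-j+\mu_j)} .
\]
By telescoping, the factor indexed by $(i,j)$ equals $\prod_{x\le\lambda_i,\,y\le\mu_j}\big(1-(N+x-i+y-j)^{-2}\big)$. This proves \eqref{eq:omega}.

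For any endomorphism $A$ of $T_S$, the integral $\int\rho(U)AP_S\rho(U^{-1})\,dU$ is equivariant and vanishes on $\ker P_S$. So it equals $hP_S$ for a unique $h\in\CC\fS(S)$. Taking the trace against $\tau^{-1}$ gives $(\Omega_Sh)(\tau)=\Tr(AP_S\tau^{-1})$. Solve for $h$ and take $A$ to be a matrix unit.
\end{proof}

Give each face $f$ a set $S_f$ of $K^+(f)$ positive and $K^-(f)$ negative \textbf{sheets}. For an edge $e$ on a piece, let $S_e=S_{R(e)}\sqcup\{*_e\}$, where $*_e$ has the colour of $e$. Let $J_e\in\CC\fS(S_e)$ be the sum of the transpositions of $*_e$ with the other elements of its colour. For the other edges, let $S_e=S_{R(e)}$. In all cases $S_e$ and $S_{L(e)}$ have the same number of elements of each colour.

Consider the product of the following traces. Each face contributes $\Tr\big(P_{S_f}\rho(Q_{\partial f}^{-1})\big)/\#\fS(S_f)$, with the projection repeated at each corner. Each $+$ piece contributes its trace in $V$. Each $-$ piece contributes its trace in $V^*$, which equals the trace in $V$ of the loop before reversal.

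An edge $e$ enters this product through $\rho(Q_e^{-1})$ on $T_{S_{L(e)}}$ and through $\rho(Q_e)$ on $T_{S_e}$. Given $y=\bigotimes_ey_e$ with $y_e\in\CC\fS(S_e)$, replace the second factor by $y_e\rho(Q_e)$ and integrate. Call the result $\cN(y)$, and extend it linearly in $y$. Only finitely many edges carry sheets.

\begin{lem}\label{lem:network}
We have
\[
c_N(\ell,K)=(-1)^{n_-}N^{\area(K)-1}\,\cN\Big(\prod_{v\in\cT}(N+J_{e_v^+}+J_{e_v^-})^{-1}\Big).
\]
\end{lem}

\begin{proof}
In each face, decompose the identity into the central idempotents $E_{\alpha_f}$ of $\CC\fS(S_f)$. These commute with $\rho$, with $P_{S_f}$, and with $J_e$ when $R(e)=f$. So they may be repeated along every side of $f$. Without insertions, the term indexed by $\alpha$ is $I(\hat s,\alpha)\prod_fq_{\alpha_f}$.

Let $e$ have colour $+$. Then $J_e$ is the difference of two commuting elements: the sum of all transpositions of $S_e^+$, and that of $S_{R(e)}^+$. Next to $E_{\alpha_{R(e)}}$, the second acts by $\ct(\lambda_{R(e)})$. After integration over $Q_e$, the first acts by $\ct(\lambda_{L(e)})$, by \eqref{eq:wg}. The same holds for $-$ edges with $\mu$. So incompatible terms still vanish, and inserting $J_e^r$ multiplies a compatible term by $\mathsf c_e^r$.

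Now expand the inverses in geometric series, which converge by \eqref{eq:small}, and compare with \eqref{eq:untwisted}.
\end{proof}

A \textbf{gluing} chooses, for each edge $e$, two colour-preserving bijections $\sigma_e,\tau_e:S_{L(e)}\to S_e$. We attach $\sigma_e$ to the tail of $e$ and $\tau_e$ to its head, and put $g_e=\sigma_e\tau_e^{-1}\in\fS(S_e)$.

The \textbf{monodromy} $\pi_v\in\fS(S_{f(v)})$ is obtained by turning once clockwise around $v$, starting in $f(v)$. We cross outgoing edges by $\sigma_e$ and incoming edges by $\tau_e^{-1}$. A sheet sent to $*_e$ on the outgoing edge of a strand re-enters as $*_{e'}$ on the incoming edge $e'$ of the same strand. By the choice of $f(v)$, the edge $e(v)$ is crossed first, and all outgoing edges of pieces are crossed before all incoming ones. Hence $\pi_v$ is well defined. The gluing is \textbf{flat} if $\pi_v=\mathrm{id}$ for every $v$.

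\begin{prop}\label{prop:flat}
For every $y=\bigotimes_e y_e$,
\[
\cN(y)=\frac1{\prod_f\#\fS(S_f)}\sum_{\text{flat gluings}}\ \prod_{e\text{ not free}}y_e(g_e)\prod_{e\text{ free}}\big(y_e\Omega_{S_e}^{-1}\big)(g_e).
\]
\end{prop}

\begin{proof}
Apply \eqref{eq:wg} on every edge. We obtain a sum over all gluings, with weight $(y_e\Omega_{S_e}^{-1})(g_e)$ on each edge and a closed contraction of tensors at each vertex.

At each stage of the turn around $v$, consider the sheets of the current face together with the strands that have been entered but not yet left. This set is in bijection with $S_{f(v)}$. So the contraction at $v$ is the trace, on $T_{S_{f(v)}}$, of a product of permutations and of traceless projections on subsets of the tensor factors. One of these projections is $P_{S_{f(v)}}$. It commutes with the permutations, and it absorbs the other projections by \eqref{eq:absorb}. The contraction therefore equals $\Tr(P_{S_{f(v)}}\pi_v)=\Omega_{S_{f(v)}}(\pi_v^{-1})$.

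Let $e=e(v)$. Write $\pi_v=\eta^{-1}\sigma_e$, where $\eta:S_{L(e)}\to S_e$ depends only on the other bijections attached at $v$. The variable $\sigma_e$ occurs only in the weights of $v$ and of $e$. Since $\Omega_{S_e}$ is central,
\[
\sum_{\sigma_e}\Omega_{S_e}(\eta\sigma_e^{-1})\,\big(y_e\Omega_{S_e}^{-1}\big)(\sigma_e\tau_e^{-1})=y_e(\eta\tau_e^{-1}).
\]
This is $y_e(g_e)$ for the unique $\sigma_e$ that makes $\pi_v$ trivial. Different vertices have different edges $e(v)$, and $\sigma_{e(v)}$ is attached to no other vertex. So these summations can be carried out independently for all $v$.
\end{proof}

\subsection{From flat gluings to branched surfaces}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
\emph{Step 1: fillings.} Join each $x_e$ to the midpoint of $e$ by a short slit. In a filling, $\Sigma^\pm$ has $K^\pm(f)$ sheets over the slit face $f$, since the number of preimages is the winding number of the boundary. Label these sheets by $S_f$. Let $\sigma_e$ and $\tau_e$ record how they continue across the first and the second half of $e$, with the value $*_e$ for a sheet that ends there. Near a vertex $v$, a sheet of $f(v)$ either closes up after one turn or belongs to a half-disk bounded by a strand through $v$. In both cases $\pi_v$ fixes it, so the gluing is flat.

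Conversely, given a flat gluing, glue the sheets along the half-edges by $\sigma_e$ and $\tau_e$, and across the slits by $\tau_e^{-1}\sigma_e$. The same local description shows that the result is a filling. It has a point of local degree $r$ over $x_e$ for each $r$-cycle of $g_e$.

Every component of a filling has boundary, since a closed surface admits no open map to the plane. An automorphism fixes the boundary pointwise, since no edge is used twice, and hence is trivial. So each filling corresponds to exactly $\prod_f\#\fS(S_f)$ flat gluings.

\emph{Step 2: topology.} Let $|g|$ be the least number of transpositions with product $g$, and let $b=\sum_e|g_e|$ be the total branching. There are $\#S_{e(v)}$ points over a vertex $v$. Counting cells gives
\begin{equation}\label{eq:chi}
\chi(\Sigma)=\area(K)-\sum_{e\text{ free}}\#S_e-b .
\end{equation}
By the Gauss--Bonnet theorem for the pulled-back flat metric, $\chi(\Sigma)+b$ is the sum of the rotation numbers of the pieces. We now reduce modulo $2$. The characteristic $\chi(\Sigma)$ is congruent to the number of pieces. The rotation number of a piece is congruent to one plus its number of self-crossings \cite{Whi}. Two distinct pieces cross an even number of times. So $b$ is congruent to the total number of crossings among the pieces, which are the crossings of $\ell$ that are not twists. Therefore
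\begin{equation}\label{eq:sign}
(-1)^{n_-+b}=\varepsilon(\ell,K)\qquad\text{for every filling.}
\end{equation}

\emph{Step 3: weights.} Consider
\[
Y=\prod_{v\in\cT}\Big(1+\frac{J_{e_v^+}+J_{e_v^-}}N\Big)^{-1}\prod_{e\text{ free}}N^{\#S_e}\Omega_{S_e}^{-1}\ \in\ \bigotimes_e\CC\fS(S_e).
\]
By \eqref{eq:omega}, $Y$ is a power series with non-negative integer coefficients in $N^{-2}$ and in the elements $-J/N$, where $J$ ranges over the Jucys--Murphy elements involved. This series converges in the $\ell^1$ norm of the group algebra. Indeed, we have \eqref{eq:small}, and in \eqref{eq:omega} we have $\|J_i\|_1\le N-1$ and $\|J_i+J_j\|_1\le N-2$.

A product of transpositions equal to $(g_e)_e$ has $b+2i$ factors for some $i\ge0$. Hence
\[
Y\big((g_e)_e\big)=(-1)^bN^{-b}\sum_{j\ge0}w_j(\Sigma)N^{-2j},
\]
with non-negative integers $w_j(\Sigma)$ that do not depend on the labels of the sheets. They vanish unless $g_e=\mathrm{id}$ on all edges other than free edges and twist edges. Lemma~\ref{lem:network}, Proposition~\ref{prop:flat}, \eqref{eq:chi} and \eqref{eq:sign} now give \eqref{eq:formula}.

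The integer $w_0(\Sigma)$ counts the products of exactly $b$ transpositions in which no factor $N^{-2}$ is used. On a free edge, we need the coefficient of $g_e$ in the complete symmetric polynomial $h_{|g_e|}$ of the $J_i$. This is the product of $\mathrm{Cat}_{r-1}$ over the cycle lengths $r$ of $g_e$ \cite{MN}.

On a twist edge, a minimal product of transpositions through $*_e$ has distinct factors. So it is a single cycle through $*_e$, and each such cycle arises exactly once. Expanding $(J_{e_v^+}+J_{e_v^-})^{b_v^++b_v^-}$ produces the binomial coefficient in \eqref{eq:w0}. This identifies $w_0$.

\emph{Step 4: the limit.} Each reconnection either splits a loop or merges two loops, and they may be performed in any order. If no two twists are interlaced, all of them are splittings. If two are interlaced, starting with these two produces a merger. So there are at most $\#\cT+1$ pieces, with equality exactly when no two twists are interlaced.

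Also, $\chi(\Sigma)$ is at most the number of pieces, with equality exactly when $\Sigma$ consists of one disk for each piece. Letting $N\to\infty$ in \eqref{eq:formula} and using Proposition~\ref{prop:limit} completes the proof.
\end{proof}

\subsection{Moving branch points}

It remains to remove the auxiliary choice of the points $x_e$ from the non-vanishing criterion.

\begin{lem}\label{lem:move}
Let $\Gamma$ be a family of pieces of one colour.
\begin{enumerate}[(i)]
\item A trap of $\Gamma$ contains no point $x_e$ with $e$ free or a twist edge.
\item If $\Gamma$ bounds a branched surface with no branch value in a trap, then it bounds a reduced one of at least the same Euler characteristic.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\cR$ be a bounded component of $\RR^2\setminus\Gamma$, made of $a$ faces. The number $m(\cR)$ of free edges with $x_e\in\cR$ is
\[
m(\cR)=\#\{e:L(e)\subset\cR\}-\#\{v:f(v)\subset\cR\}.
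\]
The edges and vertices off $\Gamma$ contribute $a-\chi(\cR)$, by Euler's formula. Group the edges of $\Gamma$ by their tails. A vertex visited once by $\Gamma$ cancels against its outgoing edge, because $f(v)$ lies to the left of every strand through $v$. At a self-crossing of $\Gamma$, one outgoing edge is left over, and its left face is the front quadrant. Thus
\[
m(\cR)=a-\chi(\cR)+\#\{\text{self-crossings of $\Gamma$ with front quadrant in }\cR\}.
\]
For a trap this is zero. A trap also contains no $x_e$ with $e$ a twist edge, since the tail of $e$ would be one of its corners. This proves (i).

Call $\cR$ exceptional if $m(\cR)=0$. Since $\chi(\cR)\le1$, an exceptional region is a single face that is not a front quadrant. All its sides lie on $\Gamma$. They are coherently oriented, as otherwise two of them would leave the same corner.

Two exceptional faces cannot share a side $e$. If they did, $e$ would be flanked at its tail by two distinct incoming edges of $\Gamma$. This does not happen at a crossing, where the two outgoing edges are adjacent.

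We modify the surface by two moves.

\emph{Gathering.} Let $x\in\cR$. Choose a closed topological disk $B\subset\cR$ whose interior contains $x$ and all branch values in $\cR$. Remove the preimage of $B$, and cap each resulting circle by a disk branched only over $x$. This does not decrease the Euler characteristic.

\emph{Crossing an edge.} Suppose that a small disk $B$ meets $\Gamma$ in an arc of an edge $e$ and contains just one branch value. Exactly one component of its preimage meets the boundary of the surface. The other components are branched covers of $B$. Composing them with a homeomorphism of $B$ that fixes $\partial B$ moves their branch values to the other side of $e$. Only a branch point on the sheet that ends along $e$ cannot be moved in this way.

Let $f$ be exceptional and not a trap. If its boundary is clockwise, then $f=R(e)$ for any side $e$. Gather its branch values near $e$, and move all of them across $e$. If its boundary is counterclockwise, one of its corners is a twist, so one of its sides is a twist edge $e$ with $L(e)=f$. Gather its branch values at $x_e$, and move across $e$ all branch points except the one on the sheet that ends along $e$.

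The regions receiving these branch points are not exceptional. They are bounded, because the surface has no sheets over the unbounded region. Finally, in each bounded non-exceptional region, gather all branch values at a point $x_e$ with $e$ free. The result is reduced.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:support}]
Non-regular assignments were treated above, and the signs are given by Theorem~\ref{thm:formula}.

For (a), Theorem~\ref{thm:formula} shows that $c(\ell,K)\ne0$ exactly when no two twists are interlaced and each piece bounds a reduced disk. Apply Lemma~\ref{lem:move} to each piece separately. A branched surface with one boundary component and Euler characteristic at least $1$ is a disk, so (a) follows.

For (b), apply Lemma~\ref{lem:move} to all the pieces of one colour. Together with Theorem~\ref{thm:formula}, it shows that $c_N(\ell,K)\ne0$ exactly when there is a filling in which, for both signs, $\Sigma^\pm$ has no branch value in a trap of its colour. The two colours are independent, so we consider the positive sheets. We need a flat gluing of them with $\sigma_e=\tau_e$ on the sides of every trap.

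The flatness conditions at different vertices involve disjoint sets of bijections. At a vertex that is not a corner of a trap, the condition can always be met by solving for $\sigma_{e(v)}$. A corner $v$ of a trap $f$ has $f(v)=f$, so it belongs to only one trap.

For each side $e$ of $f$, let $i_e\in S_f^+$ be the sheet sent to $*_e$. Consider a corner with outgoing side $e$ and incoming side $e'$.
\begin{itemize}
\item If the corner is not a crossing, then $\pi_v(i_e)=i_{e'}$. So flatness requires $i_e=i_{e'}$. When this holds, we can make $\pi_v$ trivial by choosing the bijection on a third edge at $v$.
\item If the corner is a crossing, then $e$ and $e'$ lie on different strands, and $\pi_v(i_e)\ne i_{e'}$. So flatness requires $i_e\ne i_{e'}$. When this holds, choose the bijection on the other outgoing edge so that it sends the continuation of $i_{e'}$ to its symbol $*$. Then choose the bijection on the other incoming edge so that $\pi_v$ is trivial.
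\end{itemize}
If $j\ge1$ corners of $f$ are crossings, we therefore need exactly a proper colouring of a cycle of length $j$ with $K^+(f)$ colours. Here $K^+(f)\ge2$, because $f$ is the left quadrant of a crossing of two $+$ strands. Since $j\le4$, such a colouring exists unless $j=1$, or $j=3$ and $K^+(f)=2$. If $j=0$ there is no obstruction.
\end{proof}

\section{Hardness for loops with repeated edges}\label{sec:hard}

The idea of excluding combinatorial criteria through $\mathsf{C_=P}$-hardness is that of Ikenmeyer, Pak and Panova \cite{IPP}, who applied it to characters of symmetric groups. The use of free probability to compute $\phi(\ell)$ follows \cite{BG}.

\begin{lem}\label{lem:cover}
Given non-empty subsets $B_1,\dots,B_n$ of $\{1,\dots,r\}$, one can construct in polynomial time a pair $(\ell,K)$ such that
\[
c(\ell,K)=\sum_{\mathcal J}(-1)^{\#\mathcal J},
\]
where the sum is over the exact covers, that is, the sets $\mathcal J$ such that $(B_j)_{j\in\mathcal J}$ partitions $\{1,\dots,r\}$.
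\end{lem}

\begin{proof}
Take a horizontal row of $r+2$ squares. Let $g,z,u_1,\dots,u_r$ be the loops that start at its lower left corner, run along the bottom to one of the squares, go around it counterclockwise, and return. Put
\[
b_j=\prod_{i\in B_j}u_i,\qquad \ell=\prod_{j=1}^ng^j\,zb_jz^{-1}b_j^{-1}\,g^{-j}.
\]
Give the squares the couplings $0,\beta_0,\beta_1,\dots,\beta_r$, with each $\beta_i\in(0,1/2)$.

After gauge fixing the bottom and vertical edges, the matrices of these $r+2$ loops are independent and conjugation invariant. By Theorem~\ref{thm:exp} and Proposition~\ref{prop:limit}, the means of their normalized power traces converge and the variances tend to zero. By Voiculescu's theorem \cite{Voi}, the matrices are asymptotically free. In the limiting trace $\varphi$, the element $g$ is a Haar unitary, $\varphi(z)=\beta_0$, and $\varphi(b_j)=\prod_{i\in B_j}\beta_i$.

Let $\mathcal B$ be the algebra generated by $z$, the $u_i$ and their inverses. Since $g$ is a Haar unitary free from $\mathcal B$, the algebras $g^j\mathcal Bg^{-j}$ are free. Free unitaries $z,b$ satisfy
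\[
\varphi(zbz^{-1}b^{-1})=|\varphi(b)|^2+|\varphi(z)|^2\big(1-|\varphi(b)|^2\big).
\]
With $m_j=\prod_{i\in B_j}\beta_i^2$, Theorem~\ref{thm:exp} therefore gives the polynomial identity
\[
\sum_{K\in\cA_\ell}c(\ell,K)\prod_f\beta_f^{|K|(f)}=\varphi(\ell)=\prod_{j=1}^n\big(m_j+\beta_0^2(1-m_j)\big).
\]
All winding numbers of $\ell$ vanish, so a balanced $K$ is determined by $|K|$. Take $K^\pm=n$ on the square of $z$, $K^\pm=1$ on the squares of the $u_i$, and $K^\pm=0$ elsewhere. Then $c(\ell,K)$ is the coefficient of $\beta_1^2\cdots\beta_r^2$ in $\prod_j(1-m_j)$, which is the stated sum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
To a 3-CNF formula associate the ground set consisting of its variables $x$, its clauses $C$, and the pairs $(x,C)$ with $x$ occurring in $C$. For each variable $x$, take the two sets $\{x\}$ and $\{x\}\cup\{(x,C):x\text{ occurs in }C\}$, which stand for false and true. For each clause $C$ and each assignment of its variables that satisfies it, take the set $\{C\}\cup\{(x,C):x\text{ is false}\}$. Exact covers are in bijection with satisfying assignments. All of them use the same number of sets, one for each variable and one for each clause.

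Do this for $\Phi_1$ and $\Phi_2$, on disjoint ground sets $X_1$ and $X_2$. If necessary, add to $X_1$ a new element together with its singleton, so that the two cover sizes have opposite parities. Now add one more element $o$, and the two sets $X_1\cup\{o\}$ and $X_2\cup\{o\}$. An exact cover consists of one of these two sets and an exact cover of the other ground set. Lemma~\ref{lem:cover} thus gives $c(\ell,K)=\pm(\#\Phi_1-\#\Phi_2)$.

Deciding whether $\#\Phi_1=\#\Phi_2$ is $\mathsf{C_=P}$-complete. So if non-vanishing is in $\mathsf{NP}$, then $\mathsf{C_=P}\subseteq\mathsf{coNP}$. Toda's theorem \cite{Tod} gives $\mathsf{PH}\subseteq\mathsf P^{\#\mathsf P}$. Moreover $\mathsf P^{\#\mathsf P}\subseteq\mathsf{NP}^{\mathsf{C_=P}}$, since the answers of a counting oracle can be guessed and then verified. Hence $\mathsf{PH}\subseteq\mathsf{NP}^{\mathsf{NP}}$.
\end{proof}

\end{document}
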